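\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\ze}{z^{\mathrm{equi}}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\title[Motivic cohomology via extension of cycles]{Motivic cohomology of singular varieties via extension of cycles}
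\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cdh motivic cohomology of an arbitrary quasi-projective scheme over a perfect field is, in degrees up to twice the weight, the homology of a complex of algebraic cycles. No sheafification is involved. The result is integral in characteristic $0$ and holds after inverting $p$ in characteristic $p$. It comes from a homotopy extension property of relative cycles, valid for every closed immersion.

In characteristic $p$ and with rational coefficients we also prove Suslin's equi-dimensionalization over a singular base. This describes the rational $K$-theory of singular varieties by equi-dimensional cycles. Such an equi-dimensionalization fails in characteristic $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of exponential characteristic $p$, and put $\Lambda=\Z[1/p]$; thus $\Lambda=\Z$ in characteristic $0$. By a \emph{scheme} we mean a quasi-projective $k$-scheme. For a scheme $Y$ and an integer $r\ge0$, Suslin and Voevodsky \cite{SV} defined presheaves
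\[
\ze(Y,r)\subset z(Y,r)
\]
of families of $r$-cycles on $Y$. Friedlander and Voevodsky used the Suslin complex $C_\bullet\ze(Y,r)$ to define bivariant cycle cohomology $A_{r,n}(X,Y)$, as cdh hypercohomology on $X$. It contains motivic cohomology as the case
\[
A_{0,n}(X,\A^q)=H^{2q-n}_{\cdh}(X,\Z(q)).
\]
For smooth $X$ they showed that hypercohomology is unnecessary.

\begin{theorem}[{Friedlander--Voevodsky \cite[Th.~8.1]{FV}; Kelly \cite[\S5.4]{Kelly} for $p>1$}]\label{thm:FV}
Let $X$ be a smooth scheme and $Y$ any scheme. Then for all $n\in\Z$ the natural map
\[
H_n\bigl(C_\bullet\ze(Y,r)(X)\bigr)\otimes\Lambda\to A_{r,n}(X,Y)\otimes\Lambda
\]
is an isomorphism. (The definitions are recalled in \S\ref{sec:def}.)
\end{theorem}

Suslin's equi-dimensionalization lemma \cite{Suslin}, reproved and extended to cycles with modulus by Kai \cite{Kai}, connects these groups with Bloch's higher Chow groups \cite{Bloch}.

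For singular $X$, Bloch's complex computes Borel--Moore homology and is related to $G$-theory. The cohomological theory has been reached indirectly: by cdh hypercohomology \cite{FV}, by assembling the cycle complexes of a hyperresolution \cite{Hanamura}, or by Kan extension and sheafification (see \cite[\S1.1]{EM}). Our main result is that the cycles on $X$ itself are enough.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be arbitrary schemes. For all $r,n\ge0$ there is a natural isomorphism
\[
H_n\bigl(C_\bullet z(Y,r)(X)\bigr)\otimes\Lambda\xrightarrow{\ \sim\ }A_{r,n}(X,Y)\otimes\Lambda .
\]
More generally, for any closed $D\subset X$, the subcomplex of cycles that restrict to zero over $D$ computes the relative groups of the pair $(X,D)$ in degrees $n\geq0$.
\end{theorem}

In particular
\[
\mathcal Z^q(X,\bullet):=z(\A^q,0)(X\times\Delta^\bullet)
\]
is a higher Chow complex for singular schemes. It is strictly contravariant for all morphisms, and
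\begin{equation}\label{eq:motivic}
H_n\mathcal Z^q(X,\bullet)\otimes\Lambda\cong H^{2q-n}_{\cdh}(X,\Lambda(q))\qquad(n\ge0).
\end{equation}
By the known rational decomposition of homotopy $K$-theory into these groups (\cite{Cisinski}, \cite{CD15}, \cite[\S14]{CD}), Bloch's Riemann--Roch formula takes the form
\[
KH_n(X)_\Q\cong\bigoplus_q H_n\mathcal Z^q(X,\bullet)_\Q\qquad(n\ge0).
\]

The geometric content of Theorem \ref{thm:main} is the following homotopy extension property. It holds with integer coefficients in every characteristic, and its proof uses neither resolution of singularities nor alterations.

\begin{theorem}\label{thm:hep}
Let $T\subset S$ be a closed subscheme. Every element of $z(Y,r)(T\times\A^n)$ that vanishes on $T\times\{0\}$ is the restriction of an element of $z(Y,r)(S\times\A^n)$ that vanishes on $S\times\{0\}$.
\end{theorem}

Note that the restriction is prescribed as a cycle, and not only up to an equivalence. In topology one would retract a neighborhood of $T$ onto $T$ and then run the homotopy according to a cut-off function. Algebraic cut-off functions rarely exist: they are sections of an affine line bundle, which may be non-trivial. We replace a section by a generic linear equation whose coefficients depend on the point of $Y$. Letting a homotopy depend on the point of $Y$ is Suslin's idea. The use of equations of degree one in the homotopy variable, and the dimension count in Lemma \ref{lem:generic}, are taken from Kai's proof \cite{Kai}.

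Theorem \ref{thm:main} uses all relative cycles, whereas Theorem \ref{thm:FV} uses only equi-dimensional ones. One may therefore ask for an analog of Suslin's lemma over a singular base. The answer depends on the characteristic.

\begin{theorem}\label{thm:equi}
Assume $\operatorname{char}k>0$. Let $X$ be any scheme and $Y$ a smooth scheme of pure dimension $r+q$, where $r,q\ge0$. Then the inclusion
\[
C_\bullet\ze(Y,r)(X)_\Q\to C_\bullet z(Y,r)(X)_\Q
\]
is a quasi-isomorphism. Moreover, Quillen's $K$-groups of $X$ are given by
\[
K_n(X)_\Q\cong\bigoplus_q H_n\bigl(C_\bullet\ze(\A^q,0)(X)\bigr)_\Q\qquad(n\ge0).
\]
\end{theorem}

Over $\mathbb C$ the first assertion fails for a normal affine surface $X$ and $Y=\A^1$ (Proposition \ref{prop:example}). So Theorem \ref{thm:main} would be false with $\ze$ in place of $z$.

\subsection{Recollection of the cycle presheaves}\label{sec:def}

A \emph{point} of $S$ is a morphism from the spectrum of a field. A \emph{trait} in $S$ is a morphism $\Spec R\to S$ with $R$ a discrete valuation ring; we write $\eta$ and $o$ for its generic and closed points. Given $P\to S$, a trait defines a specialization map on cycles
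\[
\spe\colon Z_r(P_\eta)\to Z_r(P_o).
\]
It sends a subvariety to the cycle of the special fiber of its closure in $P_R$. It commutes with proper pushforward and with extension of discrete valuation rings.

A \emph{relative $r$-cycle} on $P/S$ is a family $\alpha=(\alpha_s)_{s\in S}$ with $\alpha_s\in Z_r(P_s)$ such that
\begin{equation}\label{eq:relative}
\spe(\alpha_\eta)=\alpha_o\qquad\text{for every trait in }S.
\end{equation}
Here $\alpha$ is evaluated at arbitrary points by extension of scalars, an injective operation. We call $\alpha$ \emph{equi-dimensional} if a single closed subset of $P$, with fibers of dimension $\le r$ over $S$, contains the supports of all $\alpha_s$. This is the formulation of the definitions of \cite{SV} given in \cite[Chapter ``Relative Cycles'']{Stacks}.

Taking $P=Y\times S$ gives the groups $z(Y,r)(S)\supset\ze(Y,r)(S)$. Pullback is defined pointwise. From now on $Y$ and $r$ are fixed, and we write $z$ and $\ze$.

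Let $\Delta^n\cong\A^n$ be the algebraic $n$-simplex. The Suslin complex of a presheaf $F$ is $C_\bullet F(X)=F(X\times\Delta^\bullet)$, and by \cite[Def.~4.3]{FV}
\[
A_{r,n}(X,Y)=\mathbb H^{-n}_{\cdh}\bigl(X,(C_\bullet\ze)_{\cdh}\bigr).
\]

\subsection{Organization of the paper}

In \S\ref{sec:relative} we collect the operations on relative cycles that will be used. Section \ref{sec:extension} contains the main construction and proves Theorem \ref{thm:hep}. In \S\ref{sec:comparison} we deduce Theorem \ref{thm:main} from Theorems \ref{thm:FV} and \ref{thm:hep}. In \S\ref{sec:equi} we prove Theorem \ref{thm:equi} and give the counterexample in characteristic $0$.

\section{Relative cycles (basic operations)}\label{sec:relative}

The facts in this section belong to the theory of \cite{SV}. We include short proofs in the language of \eqref{eq:relative}.

\subsection{Flattening and gluing}

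A \emph{modification} is a projective birational morphism of integral schemes. An \emph{envelope} of $S$ is a finite family of projective morphisms $S_i\to S$, with $S_i$ integral, such that every point of $S$ lifts to some $S_i$. Then every trait lifts as well. An \emph{abstract blow-up} consists of a closed subscheme $T\subset S$ and a projective morphism $S'\to S$ that is an isomorphism over $S\setminus T$; we put $T'=T\times_SS'$. Covers by two closed subschemes are examples.

\begin{lemma}\label{lem:basic}
Let $P\to S$ be a morphism of schemes.
\begin{itemize}
\item[(i)] Suppose $S$ is integral. A relative cycle $\alpha$ on $P/S$ is determined by its generic value, and every $\alpha_s$ is supported in the closure of the support of that value.
\item[(ii)] Suppose $S$ is integral. Given an $r$-cycle on the generic fiber of $P$, there is a modification of $S$ over which it extends to an equi-dimensional relative cycle.
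\item[(iii)] Every relative cycle becomes equi-dimensional on an envelope.
\item[(iv)] For an abstract blow-up we have $z(S)=z(S')\times_{z(T')}z(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), every non-generic point of $S$ is the image of the closed point of a trait with fraction field $k(S)$.

For (ii), choose by \cite{RG} a modification over which the closures of the components are flat. The fibers of a flat family satisfy \eqref{eq:relative}. Assertion (iii) follows from (i), (ii) and noetherian induction.

For (iv), use the given cycle on $T$ at the points of $T$, and the given cycle on $S'$ elsewhere. A trait in $S$ either has its generic point in $T$, and then lies in $T$, or lifts to $S'$. In both cases \eqref{eq:relative} holds.
\end{proof}

\subsection{Traces}

\begin{lemma}\label{lem:trace}
Let $\overline V\to S$ be projective and let $V\subset\overline V$ be an open subscheme that is \'etale over $S$. Let $\gamma\in z(\overline V)$ vanish at all points outside $V$. Then
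\[
(\tr\gamma)_s:=\sum_{v\in V_s}\bigl(Y_{k(v)}\to Y_{k(s)}\bigr)_*\gamma_v
\]
defines an element of $z(S)$.
\end{lemma}

\begin{proof}
The formula commutes with extension of $k(s)$. To check \eqref{eq:relative} we may enlarge $R$, so that $R$ is strictly henselian and all points of $V_\eta$ are rational. Each of these points extends to a trait in $\overline V$. The traits whose closed point lies in $V$ correspond bijectively to the points of $V_o$, by Hensel's lemma. The others contribute zero to $\spe((\tr\gamma)_\eta)$.
\end{proof}

\subsection{Total cycles}

An \emph{affine line bundle} $L\to S$ is a torsor under a line bundle. Let $\beta\in z(L)$ and let $s$ be a point of $S$. The value of $\beta$ at the generic point of $L_s$ has a closure
\[
\beta^{\tot}_s\in Z_{r+1}(Y\times L_s).
\]
This construction commutes with extension of $k(s)$.

\begin{lemma}\label{lem:total}
The family $\beta^{\tot}$ is a relative $(r+1)$-cycle on $(Y\times L)/S$.
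\end{lemma}

\begin{proof}
Consider a trait, which we may assume complete. Then $L_R\cong\A^1_R$. Let $Z\subset Y\times L_R$ be the closure of the support of $\beta^{\tot}_\eta$. Its components are flat over $L_R$ outside finitely many closed points of the special fiber. Flattening and normalizing, we get a proper morphism $L'\to L_R$ with $L'$ normal, which is an isomorphism outside these points. The strict transform $Z'$ of $Z$ has fibers of dimension $\le r$ over $L'$.

It follows that every $(r+1)$-dimensional component of $Z'_o$ dominates a component $C$ of $L'_o$. Let $m_C$ be the multiplicity of $C$ in $L'_o$. By \eqref{eq:relative} for the rings $\cO_{L',C}$, the specialization of $\beta_\eta^{\tot}$ in $Y\times L'$ is
\[
\sum_C m_C\,\overline{\beta_{k(C)}} .
\]
Push this forward to $Y\times L_o$. If $C$ is contracted to a point $c$, then $\beta_{k(C)}$ comes from $\beta_c$. In this case the image of $\overline{\beta_{k(C)}}$ has dimension $\le r$, and the pushforward is zero. The remaining component contributes $\beta_o^{\tot}$.
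\end{proof}

\section{Extension of cycles}\label{sec:extension}

The aim of this section is Theorem \ref{thm:hep}. The essential step is Proposition \ref{prop:section}, which provides a substitute for sections of an affine line bundle.

\subsection{Generic forms}

The following count is that of \cite[\S3]{Kai}, which in turn adapts an argument of Friedlander--Lawson \cite{FL}.

\begin{lemma}\label{lem:generic}
Let $Z\to S$ and $\pi\colon Z\to\PP^m$ be morphisms of schemes. Let $\mathcal M$ be a line bundle on $Z$, and let $\Gamma\to H^0(Z,\mathcal M)$ be a linear map from a finite-dimensional vector space whose image generates $\mathcal M$. Let $N\ge\dim S$. Then all $F$ in a dense open subset of $\Gamma\otimes k[y_0,\dots,y_m]_N$ have the following property.
\begin{quote}
The section $F$ of $\mathcal M\otimes\pi^*\cO(N)$ does not vanish identically on any irreducible component of a geometric fiber of $Z\to S$ on which $\pi$ is non-constant.
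\end{quote}
\end{lemma}

\begin{proof}
Replace $S$ by finitely many quasi-finite $S$-schemes that cover it, and $Z$ by finitely many closed subschemes. We may then assume that all geometric fibers are irreducible and that $\pi$ is non-constant on them. The set of pairs $(F,s)$ such that $F$ vanishes on $Z_s$ is constructible.

Fix a geometric point $s$. Choose $e\in\Gamma$ that is non-zero on $(Z_s)_{\mathrm{red}}$, and linear forms $\ell_0,\ell_1$ whose ratio is a non-constant rational function on it. The sections $e\ell_0^i\ell_1^{N-i}$, $0\le i\le N$, are linearly independent there. Hence the bad $F$ for this $s$ have codimension $\ge N+1$. As $N+1>\dim S$, their union over all $s$ is not dense.
\end{proof}

\subsection{Affine line bundles}

Say that $\beta\in z(L)$ is \emph{constant with value $\alpha$ on $L_s$} if $\alpha\in Z_r(Y_{k(s)})$ and $\beta|_{L_s}$ is the pullback of $\alpha$.

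\begin{proposition}\label{prop:section}
Let $L\to S$ be an affine line bundle and $\beta\in z(L)$. There is $\gamma\in z(S)$ such that $\gamma_s=\alpha$ whenever $\beta$ is constant with value $\alpha$ on $L_s$.
\end{proposition}

\begin{proof}
Write $L=P\setminus\sigma(S)$, where $P\to S$ is a $\PP^1$-bundle and $\sigma$ is a section. Let $f\colon Y\times P\to Y\times S$ be the projection; we denote its induced section by $\sigma$ too. Let $\zeta_s$ be the closure of $\beta^{\tot}_s$ in $Y\times P_s$. By Lemma \ref{lem:total}, for every trait
\begin{equation}\label{eq:infinity}
\spe(\zeta_\eta)-\zeta_o\quad\text{is supported on }Y\times\sigma(o).
\end{equation}

By Lemma \ref{lem:basic}(ii) and noetherian induction, there is an envelope $\{S_i\}$ such that the closure $Z_i\subset Y\times P_{S_i}$ of the support of the generic $\zeta$ has fibers of dimension $\le r+1$. Lemma \ref{lem:basic}(i), applied to $\beta^{\tot}$, shows that $Z_i$ contains the support of $\zeta_s$ for every point $s$ of $S_i$.

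\smallskip
\emph{Choice of an equation.}
Fix an immersion $Y\subset\PP^m$. Let $\mathcal M$ be the tensor product of $\cO_P(\sigma)$ with the pullback of an ample line bundle on $S$, chosen so that $\mathcal M$ is generated by a finite-dimensional space $\Gamma$ of sections. It has degree one on the fibers of $P$.

Apply Lemma \ref{lem:generic} to each $Z_i$ and each $\sigma(f(Z_i))$, with $\pi$ the map to $Y\subset\PP^m$ and with a common $N$. Suppose for the moment that the intersection of the resulting open sets has a rational point $F$. Then $F$ is a section of a line bundle on $Y\times P$. Let $D$ be the corresponding pseudo-divisor \cite[\S2.2]{Fulton}, and put $D_\sigma=\sigma^*D$.

Let $W$ be an $(r+1)$-dimensional component of a fiber of $Z_i$. There are two cases.
\begin{itemize}
\item[(a)] $\dim f(W)=r$. Then $W=f^{-1}(f(W))$.
\item[(b)] $\dim f(W)=r+1$. Then $\pi$ is non-constant on the geometric components of $W$ and of $\sigma(f(W))$. So $F|_W\ne0$ and $(\sigma^*F)|_{f(W)}\ne0$.
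\end{itemize}
Therefore the closed set
\[
\Sigma_i=f(Z_i\cap D)\cup\bigl(f(Z_i)\cap D_\sigma\bigr)\subset Y\times S_i
\]
has fibers of dimension $\le r$. For an $(r+1)$-cycle $\zeta$ on a fiber $Z_{i,s}$, put
\begin{equation}\label{eq:theta}
\theta(\zeta)=f_*(D\cdot\zeta)-D_\sigma\cdot f_*\zeta\ \in\ \mathrm{CH}_r(\Sigma_{i,s})=Z_r(\Sigma_{i,s}).
\end{equation}
The last equality says that $\theta(\zeta)$ is an actual cycle. Explicitly,
\[
\theta[W]=
\begin{cases}
[f(W)]&\text{in case (a)},\\
f_*\dv(F|_W)-\deg(W/f(W))\,\dv\bigl((\sigma^*F)|_{f(W)}\bigr)&\text{in case (b)}.
\end{cases}
\]
The first line holds because $D$ has degree one on the fibers of $f$. These formulas do not involve $i$. They also show that $\theta$ kills every cycle supported on $Y\times\sigma(s)$.

\smallskip
\emph{The cycle $\gamma$.}
Put $\gamma_s=\theta(\zeta_s)$. This commutes with extension of $k(s)$. Any trait lifts to some $S_i$, and then $\zeta_\eta$, $\spe(\zeta_\eta)$ and $\zeta_o$ lie on fibers of $Z_i$. Specialization commutes with proper pushforward and with intersection by pseudo-divisors, in Chow groups with supports \cite[Th.~2.4, \S\S20.1, 20.3]{Fulton}. By \eqref{eq:theta} and \eqref{eq:infinity} we obtain an equality of cycles
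\[
\spe(\gamma_\eta)=\theta(\spe\zeta_\eta)=\theta(\zeta_o)=\gamma_o .
\]
So $\gamma\in z(S)$. If $\beta$ is constant with value $\alpha$ on $L_s$, then $\zeta_s=f^*\alpha$, and case (a) gives $\gamma_s=\alpha$.

\smallskip
A rational $F$ exists if $k$ is infinite. If $k$ is finite, it exists over every extension of large enough degree. Carry out the construction over two extensions of coprime degrees $d_1,d_2$, obtaining $\gamma_1,\gamma_2$. Choose integers with $a_1d_1+a_2d_2=1$ and take $\gamma=a_1\tr\gamma_1+a_2\tr\gamma_2$.
\end{proof}

\subsection{Cutting off a homotopy}

Write $x$ for the coordinate of $\A^1$. We first show that a homotopy starting from zero can be extended by zero across a divisor, provided $x$ tends to $0$ fast enough.

\begin{lemma}\label{lem:fast}
Let $A\subset S$ be an effective Cartier divisor. Let $H\in z((S\setminus A)\times\A^1)$ vanish on $\{x=0\}$. There is $N\ge1$ with the following property. Consider a trait in $S\times\A^1$, with valuation $v$, whose closed point lies over $A$ and whose generic point does not. If $v(x)\ge Nv(e_A)$, where $e_A$ is a local equation of $A$, then $\spe(H_\eta)=0$.
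\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i),(ii) and noetherian induction, there are finitely many projective morphisms $P_i\to S\times\A^1$ and cycles $H_i\in z(P_i)$ with two properties. Every point not over $A$ lifts to some $P_i$, and $H_i$ agrees with the pullback of $H$ away from $A$.

Let $C_i\subset P_i$ be the closure of the set of points not over $A$ at which $x=0$. By Lemma \ref{lem:basic}(i), $H_i$ vanishes on $C_i$. On $P_i\setminus C_i$ the zero locus of $x$ lies over $A$. So there is an $N$ such that $x$ divides $e_A^{N-1}$ on each $P_i\setminus C_i$.

A trait as in the statement lifts to some $P_i$. Since $0<v(e_A)<\infty$ and $v(x)\ge Nv(e_A)$, its closed point must lie in $C_i$. Hence $\spe(H_\eta)=(H_i)_o=0$.
\end{proof}

\begin{corollary}\label{cor:cutoff}
Let $A,B\subset S$ be disjoint closed subsets. Let $H\in z((S\setminus A)\times\A^1)$ vanish on $\{x=0\}$. There is $\gamma\in z(S)$ such that
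\begin{itemize}
\item[(i)] $\gamma|_A=0$ and $\gamma|_B=H|_{B\times\{1\}}$;
\item[(ii)] $\gamma_s=0$ whenever $s\notin A$ and $H$ vanishes on $\{s\}\times\A^1$.
\end{itemize}
\end{corollary}

\begin{proof}
Blow up $A\sqcup B$. By Lemma \ref{lem:basic}(iv), a solution on the blow-up glues with the values prescribed in (i) to a solution on $S$. So we may assume that $A$ and $B$ are effective Cartier divisors.

Take $N$ as in Lemma \ref{lem:fast}. The local functions $x$ on $S$ with
\[
x\equiv0\pmod{e_A^N},\qquad x\equiv1\pmod{e_B}
\]
form a torsor under $\cO(-NA-B)$. It is represented by an affine line bundle $L\to S$, which comes with a morphism $L\to S\times\A^1$. In a fiber coordinate $u$, this morphism is $x=e_A^Nu$ near $A$ and $x=1+e_Bu$ near $B$.

Let $\beta$ be the pullback of $H$ at the points of $L$ not over $A$, and zero at the points over $A$. Condition \eqref{eq:relative} is clear except for traits that have only their closed point over $A$. For these it is Lemma \ref{lem:fast}. Thus $\beta\in z(L)$.

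On $L_s$ the cycle $\beta$ is constant with value $H_{(s,1)}$ if $s\in B$. It is zero if $s\in A$ or if $s$ is as in (ii). Now apply Proposition \ref{prop:section}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hep}}

Let $\alpha\in z(T\times\A^n)$ vanish on $T\times\{0\}$. Since $S$ is closed in an open subscheme of a projective space, we may assume that $S$ is smooth. We may also assume that $T$ is reduced and non-empty. We fix $S$ and use noetherian induction on $T$.

\smallskip
\emph{A tubular neighborhood of an open part of $T$.}
As $k$ is perfect, there are an open $S^\circ\subset S$ and a morphism $S^\circ\to\A^e$ such that $U=T\cap S^\circ$ is non-empty and \'etale over $\A^e$. The diagonal is open and closed in $U\times_{\A^e}U$. Remove the rest of $U\times_{\A^e}U$ from $S^\circ\times_{\A^e}U$, and call the result $V$. The first projection $V\to S$ is \'etale, and the inverse image of $T$ is the diagonal copy of $U$.

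By the induction hypothesis, the restriction of $\alpha$ to $(T\setminus U)\times\A^n$ has an extension of the required kind. Subtracting it, we may assume that
\begin{equation}\label{eq:support}
\alpha\text{ vanishes on }(T\setminus U)\times\A^n .
\end{equation}

\smallskip
\emph{Compactification.}
Let $\overline T$ be a projective closure of $T$, and $\overline V$ the closure of $V$ in $S\times\overline T$. It is projective over $S$. Let $\rho\colon\overline V\to\overline T$ be the second projection. Define two closed subsets of $\overline V$:
\begin{align*}
A&=\text{the closure of }(\overline V\setminus V)\setminus\rho^{-1}(T\setminus U),\\
B&=\text{the closure of the diagonal copy of }U.
\end{align*}
The set $B$ is contained in $\{(t,t)\mid t\in T\}$. So $A\cap B\subset B\setminus V\subset\rho^{-1}(T\setminus U)$.

Replace $\overline V$ by its blow-up along the scheme-theoretic intersection $A\cap B$. This does not change $V$. The exceptional divisor lies in $\rho^{-1}(T\setminus U)$, so the new sets $A$ and $B$ are contained in the strict transforms of the old ones. They are therefore disjoint.

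\smallskip
\emph{The extension.}
By the definition of $A$, the morphism $\rho$ sends $\overline V\setminus A$ into $T$. Let $H$ be the pullback of $\alpha$ along
\[
(\overline V\setminus A)\times\A^n\times\A^1\to T\times\A^n,\qquad(v,w,x)\mapsto(\rho(v),xw).
\]
It vanishes for $x=0$. Apply Corollary \ref{cor:cutoff} to the subsets $A\times\A^n$ and $B\times\A^n$ of $\overline V\times\A^n$. We get $\gamma\in z(\overline V\times\A^n)$ that equals $\rho^*\alpha$ over $B$ and vanishes over $A$.

By part (ii) of the corollary, $\gamma$ also vanishes for $w=0$ and, in view of \eqref{eq:support}, over $\rho^{-1}(T\setminus U)$. In particular it vanishes outside $V\times\A^n$. Lemma \ref{lem:trace} now gives $\tr\gamma\in z(S\times\A^n)$, which vanishes on $S\times\{0\}$.

The fiber of $V$ over a point of $U$ is the single diagonal point, and the fiber over a point of $T\setminus U$ is empty. Together with \eqref{eq:support}, this shows that $\tr\gamma$ restricts to $\alpha$. \qed

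\section{Proof of the comparison theorem}\label{sec:comparison}

In this section all coefficients are extended to $\Lambda$. Complexes are graded homologically. For a presheaf of complexes $F$ and a closed $T\subset S$, we write $F(S,T)$ for the homotopy fiber of $F(S)\to F(T)$. Thus if $F$ is a presheaf of groups, $H_0F(S,T)$ and $H_{-1}F(S,T)$ are the kernel and cokernel of restriction. We say that $F$ is \emph{excisive} if $F(\varnothing)\simeq0$ and $F(S,T)\to F(S',T')$ is a quasi-isomorphism for every abstract blow-up.

\subsection{A criterion}

\begin{lemma}\label{lem:criterion}
Let $\cG\to\cA$ be a map of excisive presheaves of complexes, with cone $Q$. Assume that
\begin{itemize}
\item[(i)] $\cA$ is $\A^1$-invariant;
\item[(ii)] $H_n\cG=0$ for $n>0$;
\item[(iii)] $H_0Q(S,T)=0$ for every closed $T\subset S$.
\end{itemize}
Put $G=H_0\cG$. Then for every closed $D\subset X$ and every $n\ge0$, the map $C_\bullet G\to C_\bullet\cA\simeq\cA$ induces an isomorphism
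\[
H_n\bigl(\ker(C_\bullet G(X)\to C_\bullet G(D))\bigr)\xrightarrow{\ \sim\ }H_n\cA(X,D).
\]
\end{lemma}

\begin{proof}
By (ii) there is a map $G\to\cG$ in the derived category of presheaves, whose cone lies in degrees $\le-1$. So $H_0G(S,T)=H_0\cG(S,T)$, and $H_{-1}G(S,T)$ injects into $H_{-1}\cG(S,T)$. Combining this with (iii), we get:
\begin{itemize}
\item[(a)] $H_0G(S,T)\to H_0\cA(S,T)$ is surjective;
\item[(b)] an element of $G(T)$ with zero image in $H_0\cA(T)$ extends to $S$.
\end{itemize}

Put $S_n=X\times\Delta^n$ and $T_n=(X\times\partial\Delta^n)\cup(D\times\Delta^n)$. For any presheaf of complexes $F$ there are natural maps
\[
F(S_n,T_n)[n]\to\operatorname{Tot}\Bigl(\bigoplus_{\sigma}F(X\times\sigma,D\times\sigma)\Bigr)\to(C_\bullet F)(X,D).
\]
Here $\sigma$ runs over the non-empty faces of $\Delta^n$, each placed in degree $\dim\sigma$. The first map is restriction and the second is the summation map, as in \cite[\S4.1]{Kai}.

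For $F=\cA$, the first map is a quasi-isomorphism by excision for closed covers, and the second is one by (i). So $H_0\cA(S_n,T_n)\cong H_n\cA(X,D)$. For $F=G$, the group $H_0G(S_n,T_n)$ is the group of normalized $n$-cycles of the complex in the statement. Thus (a) proves surjectivity.

Let $\alpha$ be a normalized $n$-cycle with zero image. Regard $S_n$ as the $0$-th face of $S_{n+1}$, and let $T'$ be the union of the other faces and $D\times\Delta^{n+1}$. By excision, $\alpha$ extends by zero on $T'$ to an element $\alpha'\in G(T_{n+1})$. Its class in $H_0\cA(T_{n+1},T')\cong H_0\cA(S_n,T_n)$ is zero. By (b), $\alpha'$ extends to $S_{n+1}$. This extension vanishes over $D$ and has boundary $\alpha$.
\end{proof}

\subsection{The topology of envelopes}

Let $\tau$ be the topology generated by abstract blow-ups. Envelopes are $\tau$-covers. Write $L_\tau F=R\Gamma_\tau(-,F)$. Abstract blow-ups form a complete, regular and bounded cd-structure \cite[Th.~2.2]{Voevodsky}; the proof applies without change to quasi-projective schemes. Hence $F$ is excisive if and only if $F\simeq L_\tau F$ \cite[Th.~3.4]{CHSW}. By Lemma \ref{lem:basic}(iii),(iv),
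\begin{equation}\label{eq:sheafification}
z\text{ is the $\tau$-sheafification of }\ze .
\end{equation}

Let $\cA$ be a $K$-injective resolution of $(C_\bullet\ze)_{\cdh}$, so that $H_n\cA(X)=A_{r,n}(X,Y)\otimes\Lambda$. The relative groups in Theorem \ref{thm:main} are by definition $H_n\cA(X,D)$. The complex $\cA$ is excisive, and it is $\A^1$-invariant by \cite[Prop.~5.9]{FV} and \cite[\S5.4]{Kelly}. By \eqref{eq:sheafification} the map $\ze\to\cA$ extends to $z$. The map of Theorem \ref{thm:main} is induced by
\[
C_\bullet z\to C_\bullet\cA\simeq\cA .
\]

\begin{lemma}\label{lem:local}
The map $C_\bullet\ze\to\cA$ is a $\tau$-local quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $F$ be a homology presheaf of the cone. It vanishes on smooth schemes by Theorem \ref{thm:FV}. By noetherian induction it suffices to show that, for integral $S$, each $c\in F(S)$ dies on a modification. In characteristic $0$ a resolution of singularities does this.

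Suppose $p>1$. The cdh hypercohomology of a complex with transfers can be computed in sheaves with transfers (\cite[Ch.~3]{Kelly}, \cite[\S10.4]{CD}). So $F$ has transfers, and a class that dies on a finite flat cover of degree $d$ is killed by $d$.

For a prime $\ell\ne p$, Gabber's theorem (see \cite[\S1.1]{Kelly}) gives an alteration $\widetilde S\to S$ with $\widetilde S$ smooth, of degree $d$ prime to $\ell$. Its strict transform over a suitable modification $S'\to S$ is finite flat. Hence $d\,c|_{S'}=0$. Finitely many of these integers $d$ generate the unit ideal of $\Lambda$, so $c$ dies on a common modification.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a presheaf of groups $F$, let $\overline C_\bullet F$ be the quotient of $C_\bullet F$ by the constant simplicial presheaf $F$. It represents the cone of $F\to C_\bullet F$. We have $\overline C_0z=0$, and
\[
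\overline C_nz(S)\cong\{\alpha\in z(S\times\A^n)\mid\alpha|_{S\times\{0\}}=0\}.
\]
Theorem \ref{thm:hep} says that $\overline C_nz(S)\to\overline C_nz(T)$ is surjective for every closed $T\subset S$. This has two consequences. First,
\begin{equation}\label{eq:connected}
H_0\bigl((\overline C_\bullet z)(S,T)\bigr)=0 .
\end{equation}
Second, by Lemma \ref{lem:basic}(iv), every abstract blow-up gives short exact sequences
\[
0\to\overline C_nz(S)\to\overline C_nz(S')\oplus\overline C_nz(T)\to\overline C_nz(T')\to0 .
\]
So $\overline C_\bullet z$ is excisive, and $\overline C_\bullet z\simeq L_\tau\overline C_\bullet z$.

Now consider the maps of cones
\[
\overline C_\bullet\ze\to\overline C_\bullet z\to\operatorname{Cone}(z\to C_\bullet\cA).
\]
By \eqref{eq:sheafification} and Lemma \ref{lem:local}, the composite becomes a quasi-isomorphism after applying $L_\tau$. Therefore
\[
Q:=\operatorname{Cone}(L_\tau z\to\cA)
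\]
is a retract of $\overline C_\bullet z$ in the derived category of presheaves. By \eqref{eq:connected}, $H_0Q(S,T)=0$ for all closed $T\subset S$.

Since $z$ is a $\tau$-sheaf, the complex $\cG=L_\tau z$ has $H_0\cG=z$ and no homology in positive degrees. Lemma \ref{lem:criterion} applies and proves the theorem. \qed

\begin{remark}
The proof shows that the cokernel of $z(S)\to z(T)$ injects into $H_{-1}\cA(S,T)$. So, with coefficients in $\Lambda$, a relative cycle on $T$ extends to $S$ if and only if its class in $A_{r,0}(T,Y)$ does.
\end{remark}

\section{The equi-dimensional variant}\label{sec:equi}

In this section coefficients are rational. In \S\S\ref{sec:supports}--\ref{sec:proof-equi} we assume that $\operatorname{char}k>0$ and that $Y$ is smooth of pure dimension $r+q$. We shall apply Lemma \ref{lem:criterion} to cohomology with supports. The reduction of a relative group to $K_0$ of a doubled scheme is modeled on Levine's treatment of smooth varieties \cite{Levine}.

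\subsection{Cohomology with equi-dimensional supports}\label{sec:supports}

Let $H^i(W,\Q(q))$ be Beilinson motivic cohomology. We use the following properties from \cite[\S14]{CD} and \cite{Cisinski}. It is $\A^1$-invariant, has cup products with supports, satisfies descent for $h$-hypercovers, and agrees with rational higher Chow groups on smooth schemes. The Chern character gives
\[
KH_n(W)_\Q\cong\bigoplus_qH^{2q-n}(W,\Q(q)).
\]
In positive characteristic $K_n(W)_\Q=KH_n(W)_\Q$ \cite[Th.~9.6]{TT}. This is the only place where the characteristic is used.

Pullback along a finite flat surjection $g\colon W'\to W$ is injective on these groups. Indeed $g_*g^*$ is multiplication by $[g_*\cO_{W'}]$, which is a unit of $K_0(W)_\Q$.

Call a closed subset $Z\subset Y\times S$ \emph{small} if its fibers over $S$ have dimension $\le r$. Put
\begin{align*}
\cB(S)&=R\Gamma(Y\times S,\Q(q))[2q],\\
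\cG(S)&=\varinjlim_{Z\text{ small}}R\Gamma_Z(Y\times S,\Q(q))[2q],\\
Q(S)&=\varinjlim_{Z\text{ small}}R\Gamma((Y\times S)\setminus Z,\Q(q))[2q].
\end{align*}
Then $Q$ is the cone of $\cG\to\cB$, and $\cB$ is excisive.

A small subset over a closed subscheme of $S$ is also small over $S$. Hence $\cG$ and $Q$ satisfy excision for closed covers. The proof of Lemma \ref{lem:criterion} used excision only for closed covers, so the lemma is available here.

\begin{lemma}\label{lem:purity}
We have $H_n\cG=0$ for $n>0$, and $H_0\cG\cong\ze$ as presheaves.
\end{lemma}

\begin{proof}
Fix a small $Z\subset Y\times S$. Suppose first that $S$ is smooth. Then $Z$ has codimension $\ge q$, and its components of codimension $q$ are those that dominate a component of $S$ with relative dimension $r$. By purity, $H^i_Z(Y\times S,\Q(q))$ vanishes for $i<2q$ and has these components as a basis for $i=2q$. They are also a basis of the relative cycles supported on $Z$. For morphisms between smooth schemes, pullback on both sides is given by intersection multiplicities \cite[\S\S3.4--3.5]{SV}.

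In general choose a proper hypercover $S_\bullet\to S$ by smooth schemes \cite{deJong}. Descent gives the vanishing for $i<2q$. It also identifies $H^{2q}_Z$ with the equalizer of the corresponding groups over $S_0$ and $S_1$. Relative cycles with rational coefficients satisfy the same descent \cite[Th.~4.2.2]{SV}. The resulting isomorphism is characterized by its pullbacks to smooth schemes, so it is natural. Now take the limit over $Z$.
\end{proof}

\subsection{Moving Chern classes}

\begin{proposition}\label{prop:chern}
We have $H_0Q(S,T)=0$ for every closed $T\subset S$.
\end{proposition}

\begin{proof}
Let $S\sqcup_TS$ be two copies of $S$ glued along $T$. It is finite over $S$, hence quasi-projective. By excision for closed covers and the folding map, $H_0Q(S,T)$ is a direct summand of $H_0Q(S\sqcup_TS)$. So we may assume $T=\varnothing$.

Let $W\subset Y\times S$ be the complement of a small subset. The group $H^{2q}(W,\Q(q))$ is spanned by the classes $\ch_q(\mathcal V)$ of vector bundles. We must show that each of them vanishes outside a closed subset of $W$ with fibers of dimension $\le r$ over $S$. The union of such a subset with $(Y\times S)\setminus W$ is small, so this will suffice.

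We may replace $W$ by a finite flat cover. Indeed pullback is injective over every open subset, and a finite morphism preserves closedness and fiber dimensions. In particular we may enlarge a finite field $k$ whenever Lemma \ref{lem:generic} is applied.

We may assume that $\mathcal V$ has constant rank $e\geq1$. Embed $\PP(\mathcal V)$ in a projective space, and apply Lemma \ref{lem:generic} over $W$ successively $e-1$ times, with $\mathcal M=\cO$. The resulting hypersurfaces form a regular sequence on every fiber of $\PP(\mathcal V)\to W$. So their intersection is a finite flat cover of $W$, over which $\mathcal V$ has a quotient line bundle. Repeating this, we may assume that $\mathcal V$ is an iterated extension of line bundles.

Then $\ch_q(\mathcal V)$ is a linear combination of products $c_1(\mathcal L_1)\cdots c_1(\mathcal L_q)$ with each $\mathcal L_j$ very ample. The fibers of $W\to S$ have dimension $\le r+q$. By Lemma \ref{lem:generic}, now over $S$, we can choose successively zero loci $D_j$ of sections of powers of $\mathcal L_j$ such that $D_1\cap\dots\cap D_j$ has fibers of dimension $\le r+q-j$. The class $c_1(\mathcal L_j)$ lifts to cohomology with support in $D_j$. Hence the product vanishes outside $D_1\cap\dots\cap D_q$.
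\end{proof}

\subsection{Proof of Theorem \ref{thm:equi}}\label{sec:proof-equi}

By Lemmas \ref{lem:criterion} and \ref{lem:purity} and Proposition \ref{prop:chern}, the map $C_\bullet\ze\to C_\bullet\cB\simeq\cB$ induces isomorphisms
\[
H_nC_\bullet\ze(X)\cong H^{2q-n}(Y\times X,\Q(q))\qquad(n\ge0).
\]
Taking $Y=\A^q$ and $r=0$, and summing over $q$, we get the formula for $K_n(X)_\Q$.

The negative homology presheaves of $\cB$ vanish on smooth schemes, and pullback along finite flat covers is injective on them. As in Lemma \ref{lem:local}, they vanish $\tau$-locally. Hence
\[
\cB\simeq L_\tau C_\bullet\ze\simeq\cA\otimes\Q,
\]
compatibly with the maps from $C_\bullet\ze$. So the composite $C_\bullet\ze(X)\to C_\bullet z(X)\to\cA(X)\otimes\Q$ is an isomorphism on $H_n$ for $n\ge0$. By Theorem \ref{thm:main} the same holds for the second map, and therefore for the first. \qed

\subsection{Characteristic zero}

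\begin{proposition}\label{prop:example}
There is a normal affine surface $X$ over $\mathbb C$ such that
\[
H_0C_\bullet\ze(\A^1,0)(X)_\Q\to H_0C_\bullet z(\A^1,0)(X)_\Q
\]
is not surjective.
\end{proposition}

\begin{proof}
Start with the affine cone over a smooth plane quartic $E$, and blow up its vertex. The exceptional curve is $E$, and its conormal bundle is $\cO_E(1)=\omega_E$. Choose a point $b\in E$ and two curves that are smooth at $b$ and transverse there to $E$ and to each other.

Pass to a suitable affine \'etale neighborhood $(X,v)$ of the vertex. Then the branches of these curves at $b$ become curves $R_1,R_2$ on the blow-up $\widetilde X$, each meeting $E$ only at $b$. The line bundle $\mathcal L=\cO(R_1-R_2)$ is trivial on $E$.

Its restriction to the thickening $2E$ therefore lies in
\[
\ker(\Pic(2E)\to\Pic E)=H^1(E,\omega_E)\cong\mathbb C .
\]
Choose local equations $e$, $y+ue$ and $y$ at $b$ for $E$, $R_1$ and $R_2$, where $u$ is a unit. Up to sign, the class of $\mathcal L|_{2E}$ is represented by the principal part $ue/y$. This is a differential with a simple pole at $b$, so its residue is non-zero. Hence no non-zero power of $\mathcal L$ is trivial on a neighborhood of $E$.

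On smooth schemes $A_{0,0}(-,\A^1)=\Pic$. By excision, $\mathcal L$ is the pullback of a class $c\in A_{0,0}(X,\A^1)$. By Theorem \ref{thm:main}, $c$ is the class of a relative cycle on $X$.

Suppose that a non-zero multiple of $c$ is the class of an equi-dimensional cycle, with support $Z\subset\A^1\times X$. The fiber $Z_v$ is finite. So for some $a\in\mathbb C$ and some neighborhood $X'$ of $v$, the set $Z$ is disjoint from $\{a\}\times X'$. Restricting to this section, we see that a non-zero power of $\mathcal L$ is trivial over $X'$. This is a contradiction.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:equi} holds with coefficients in $\Z[1/p]$, or for singular $Y$. Note also that the complexes considered here are $\A^1$-invariant and depend only on $X_{\mathrm{red}}$. They do not see the infinitesimal part of motivic cohomology studied in \cite{EM}, and the relative form of Theorem \ref{thm:main} ignores multiplicities along $D$, in contrast with the modulus condition in \cite{Kai}.
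\end{remark}

\end{document}
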